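\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda_{\mathsf M}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\btheta}{{\boldsymbol\theta}}
\newcommand{\htheta}{\hat{\boldsymbol\theta}}
\newcommand{\otheta}{\bar{\boldsymbol\theta}}
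\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\oalpha}{\bar{\boldsymbol\alpha}}
\newcommand{\bSigma}{{\boldsymbol\Sigma}}
\newcommand{\bLambda}{{\boldsymbol\Lambda}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\zero}{{\boldsymbol 0}}
\def\<{\langle}
\def\>{\rangle}

\title{A short proof of the high-dimensional asymptotics\\ of max-margin linear classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-dimensional data can be linearly separable even when their labels are noisy. For Gaussian
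features with general covariance, Montanari, Ruan, Sohn and Yan described the max-margin classifier
on such data when the dimension and the sample size grow proportionally. Their theorem gives the
separability threshold and the limits of the margin, of the prediction error, and of the empirical
distribution of the coordinates of the classifier.

We give a short proof of this theorem, under slightly weaker assumptions. Like the original proof,
it starts from Gordon's inequality, but it never solves the resulting auxiliary problem. We write down
one primal vector and one dual vector, and check by Cauchy--Schwarz and the law of large numbers
that they form an approximate saddle point. At the dual vector, the auxiliary objective is bounded
by a linear function. This single bound both caps the margin and locates the classifier.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

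A linear classifier with many parameters can fit its training labels in many ways, and its
prediction error depends on which one is chosen. Given data $(y_i,\bx_i)\in\{\pm1\}\times\R^p$,
$i\le n$, define the margin of a vector, the maximum margin and the max-margin classifier by
\begin{equation}
M(\btheta)=\min_{i\le n}y_i\<\btheta,\bx_i\>\,,\qquad
\kappa_n=\max_{\|\btheta\|=1}M(\btheta)\,,\qquad
\htheta\in\arg\max_{\|\btheta\|=1}M(\btheta)\,.
\end{equation}
The data are linearly separable when $\kappa_n>0$. In that case $\htheta$ is the direction chosen by
gradient descent on the logistic loss \cite{SHN18}.

Montanari, Ruan, Sohn and Yan \cite{MRSY25} computed the high-dimensional limits of $\kappa_n$ and
$\htheta$ for anisotropic Gaussian features. This is the main theorem of their paper, and their
results on benign overfitting and on random features are derived from it. Its proof applies Gordon's
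comparison inequality and then studies the optimizer of an auxiliary random problem, which takes
several appendices. The purpose of this paper is to show that this study can be omitted.

\subsection{Overview of results}

The pairs $(y_i,\bx_i)$ are i.i.d., with
\begin{equation}
\bx_i\sim\normal(\zero,\bSigma_n)\,,\qquad \P(y_i=+1\mid\bx_i)=f(\<\btheta_{*,n},\bx_i\>)\,,
\end{equation}
and $n,p\to\infty$ with $p/n\to\psi\in(0,\infty)$. The prediction error is
$\Err_n=\P(y\<\htheta,\bx\>\le0)$, where the probability is over a new pair $(y,\bx)$ only.
Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\bSigma_n$, with orthonormal eigenvectors
$\bv_1,\dots,\bv_p$.

\begin{assumption}\label{ass:spec}
There is a constant $\lam$ such that $0<\lambda_j\le\lam$ for all $j$ and $n$.
\end{assumption}

\begin{assumption}\label{ass:conv}
The numbers $\rho_n=\<\btheta_{*,n},\bSigma_n\btheta_{*,n}\>^{1/2}>0$ have a finite limit $\rho$.
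With $\bar w_j=\sqrt{p\lambda_j}\,\<\bv_j,\btheta_{*,n}\>/\rho_n$, the measures
$p^{-1}\sum_j\delta_{(\lambda_j,\bar w_j)}$ converge in the Wasserstein distance $W_2$ to a
probability measure $\mu$ on $\R_{>0}\times\R$.
\end{assumption}

\begin{assumption}\label{ass:f}
The function $f:\R\to[0,1]$ is continuous.
\end{assumption}

These are the assumptions of \cite{MRSY25} with two conditions left out: a bound on an inverse moment
of the eigenvalues, and a non-degeneracy condition on $f$. We obtain the following.

\begin{description}
\item[The full asymptotic characterization.] Theorem~\ref{thm:main} contains all four parts of the
main theorem of \cite[Section 5.2]{MRSY25}, with the same formulas. Proposition~\ref{prop:system}
shows that these formulas are well defined. We use no result of \cite{MRSY25}. The only outside
inputs are Gordon's inequality, which the original proof also quotes, and textbook facts.

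\item[A simpler argument.] After Gordon's inequality, the original proof has five further stages:
\begin{enumerate}
\item a uniform law of large numbers, which replaces the auxiliary problem by a convex one;
\item a subdifferential analysis of this random problem, including its degenerate cases;
\item an equicontinuity argument, which passes to the limit in its optimality equations;
\item a quantitative strict convexity estimate for the prediction error;
\item a second such estimate for the coordinates.
\end{enumerate}
We replace all five by the two inequalities of Proposition~\ref{prop:saddle}. Each is one
application of Cauchy--Schwarz, followed by the ordinary law of large numbers for a few explicit
averages.
\end{description}

Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:main} states the theorem, and
Section~\ref{sec:proofs} proves it. Appendix~\ref{app:system} proves Proposition~\ref{prop:system}.

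\section{Further related work}\label{sec:related}

\paragraph{Separability and the maximum margin.}
The separability threshold is due to Cover \cite{Cov65} for random labels, and to Cand\`es and Sur
\cite{CS20} for logistic labels. For isotropic features and random labels, the maximum margin was
predicted by Gardner \cite{Gar88} and established by Shcherbina and Tirozzi \cite{ST03}. Stojnic
\cite{Sto13} rederived it from Gordon's inequality. Isotropic models with informative labels are
treated in \cite{DKT22,KA20}. Liang and Sur \cite{LS22} carry the method of \cite{MRSY25} over to the
$\ell_1$ margin, by means of a new uniform deviation bound.

\paragraph{Analysis of Gordon's auxiliary problem.}
The usual route from Gordon's inequality \cite{Gor88,TOH15} to exact asymptotics reduces the auxiliary
problem to a few scalar variables, passes to the limit in the reduced problem, and then uses uniqueness
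of the limiting optimizer. See \cite{TAH18,LGC21} and, recently, \cite{MH26}.

Our argument is closer to the work on regression by Miolane and Montanari \cite{MM21}, Celentano,
Montanari and Wei \cite{CMW23}, and Han and Xu \cite{HX23}. We take two ideas from that line of work.
One is to compare with an explicit vector computed from the limiting equations. The other, also used in
\cite{MRSY25}, is to apply Gordon's inequality outside a Wasserstein ball. Those papers obtain
stability from strong convexity of an auxiliary cost, locally or after regularization. Here we observe
that, in the max-margin problem, an explicit dual vector gives a \emph{linear} upper bound that is
asymptotically tight. The only curvature we then need is that of the Euclidean ball.

\paragraph{Solving the limiting equations.}
The idea of solving the limiting equations through a convex problem in a Hilbert space is due to
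\cite{MRSY25}, and was developed further by Bellec and Koriyama \cite{BK23,KB25}.
Appendix~\ref{app:system} uses the functional of \cite{MRSY25}. Our treatment is shorter because this
functional turns out to be differentiable away from the origin and unbounded below, so no case
analysis is needed. We use it only in the limit, and never at finite $n$.

\section{Main results}\label{sec:main}

\subsection{The asymptotic predictions}

Let $G_0\sim\normal(0,1)$, let $Y\in\{\pm1\}$ satisfy $\P(Y=+1\mid G_0)=f(\rho G_0)$, and put
$U=YG_0$. Writing $\phi$ for the standard normal density, $U$ has density
\begin{equation}\label{eq:density}
\pi_\rho(u)=\big(f(\rho u)+1-f(-\rho u)\big)\,\phi(u)\le 2\phi(u)\,.
\end{equation}
This density is continuous and positive at $0$, so $U$ takes both signs. Let $Z,G\sim\normal(0,1)$
and $(X,W)\sim\mu$, with $U$, $Z$, $G$ and $(X,W)$ independent. Note that $\E[U^2]=\E[W^2]=1$ and
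$0<X\le\lam$. Define
\begin{equation}
R=(\kappa-c_1U-c_2Z)_+\,,\qquad F=F_\kappa(c_1,c_2)=\E[R^2]^{1/2}\,.
\end{equation}

\begin{lemma}\label{lem:F}
The function $F$ is convex and positively homogeneous in $(\kappa,c_1,c_2)$, $1$-Lipschitz in each
variable, and nondecreasing in $|c_2|$. At every point $(\kappa,c_1,c_2)\neq0$ with $\kappa\ge0$, it is
positive and continuously differentiable, and
\begin{equation}\label{eq:derivatives}
F\,\partial_\kappa F=\E[R]>0\,,\qquad F\,\partial_1F=-\E[UR]\,,\qquad
F\,\partial_2F=-\E[ZR]=c_2\,\P(R>0)\,.
\end{equation}
\end{lemma}

\begin{proof}
The variable $R$ is nonnegative, convex and positively homogeneous in the parameters. Together with
the triangle inequality in $L^2$, this gives the first three properties. The fourth holds because $F$
is convex and even in $c_2$. At the stated points $\P(R>0)>0$: this is clear if $c_2\ne0$, and
otherwise holds because $U$ takes both signs. Now differentiate $F^2$ under the expectation. The last
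equality is Gaussian integration by parts.
\end{proof}

By the lemma, $F_0(c,1)\ge F_0(c,0)\to\infty$ as $|c|\to\infty$. Hence the minimum
\begin{equation}
\psi^*=\min_{c\in\R}F_0(c,1)^2>0
\end{equation}
is attained, say at $c_0$. For $\kappa\ge0$ and $(c_1,c_2,s)\in\R\times\R_{>0}\times\R_{>0}$, set
\begin{equation}\label{eq:H}
H(g,x,w)=-\frac{\psi^{1/2}g+(\partial_1F-c_1c_2^{-1}\partial_2F)\,w}
{c_2^{-1}\partial_2F\,x^{1/2}+\psi^{1/2}s\,x^{-1/2}}\,.
\end{equation}
Since $s>0$, the function $H$ extends continuously to $\R\times[0,\lam]\times\R$, where it satisfies
$|H|\le C(|g|+|w|)$ for a constant $C$. With $H=H(G,X,W)$, consider the equations
\begin{equation}\label{eq:system}
\E[X^{1/2}WH]=c_1\,,\qquad \E[XH^2]=c_1^2+c_2^2\,,\qquad \E[H^2]=1\,.
\end{equation}

\begin{proposition}\label{prop:system}
Let $\psi>\psi^*$.
\begin{enumerate}
\item[$(a)$] For every $\kappa\ge0$, Eq.~\eqref{eq:system} has exactly one solution
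$(c_1,c_2,s)\in\R\times\R_{>0}\times\R_{>0}$.
\item[$(b)$] At this solution, put
$T(\psi,\kappa)=\psi^{-1/2}(F-c_1\partial_1F-c_2\partial_2F)-s$.
Then $T(\psi,\,\cdot\,)$ has exactly one zero on $[0,\infty)$, and this zero is positive.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:limits}
For $\psi>\psi^*$, let $\kappa^*$ be the zero of $T(\psi,\,\cdot\,)$. With $(c_1,c_2,s)$ and $H$ taken
at $\kappa=\kappa^*$, and $\nu^*=c_1/(c_1^2+c_2^2)^{1/2}$, define
\[
\Err^*=\P\Big(\nu^*U+\sqrt{1-(\nu^*)^2}\,Z\le0\Big)\,,\qquad
\LL^*=\mathrm{Law}\big(X,W,H(G,X,W)\big)\,.
\]
\end{definition}

\begin{remark}
These are the predictions of \cite[Section 5.1]{MRSY25}, where $\psi^*$ is written $\psi^*(0)$.
Integrating out $G$ in Eq.~\eqref{eq:system} gives the three equations stated there. That paper
defines $T$ for $\psi>\max\{\psi^*,\psi_+(\kappa),\psi_-(\kappa)\}$, where each $\psi_\pm(\kappa)$ is
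either $0$ or of the form $(\partial_2F)^2-\omega^2(\partial_1F)^2$ at a point with $c_2=0$. By
Eq.~\eqref{eq:derivatives}, $\partial_2F$ vanishes at such points, so this range is just $\psi>\psi^*$.
\end{remark}

\subsection{Main statement}

We write $\pto$ for convergence in probability, and `with high probability' for probability tending
to one. For $\btheta\in\R^p$, let
\[
\LL_n(\btheta)=\frac1p\sum_{j=1}^p\delta_{(\lambda_j,\;\bar w_j,\;\sqrt p\,\<\btheta,\bv_j\>)}\,.
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:spec}--\ref{ass:f}, the following hold.
\begin{enumerate}
\item[$(a)$] With high probability, $\kappa_n>0$ if $\psi>\psi^*$, and $\kappa_n<0$ if $\psi<\psi^*$.
\item[$(b)$] If $\psi>\psi^*$, then $\kappa_n\pto\kappa^*$.
\item[$(c)$] If $\psi>\psi^*$, then $\Err_n\pto\Err^*$.
\item[$(d)$] If $\psi>\psi^*$, then $W_2(\LL_n(\htheta),\LL^*)\pto0$.
\end{enumerate}
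\end{theorem}

\begin{remark}
The proofs of $(c)$ and $(d)$ use only that $\|\htheta\|\le1$ and $M(\htheta)\pto\kappa^*$. These parts
therefore hold for every estimator in the unit ball whose margin is asymptotically optimal.
\end{remark}

\subsection{Proof technique}

On separable data, $\kappa_n$ is the value of a game. One player picks $\btheta$ in the unit ball
$\Ball\subset\R^p$, and the other picks weights $\balpha$ in the probability simplex
$\Delta\subset\R^n$. Gordon's inequality replaces the payoff by a simpler function
$L(\btheta,\balpha)$. The predictions suggest a strategy for each player: the entries of $\otheta$
should look like $H/\sqrt p$, and those of $\oalpha$ should be proportional to copies of $R$. We verify
that, up to vanishing errors,
\[
L(\otheta,\balpha)\ge\kappa^*\quad\text{for all }\balpha\in\Delta\,,\qquad\qquad
L(\btheta,\oalpha)\le\kappa^*\<\otheta,\btheta\>\quad\text{for all }\btheta\in\Ball\,.
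\]
Since $\|\otheta\|\pto1$, the value of the game tends to $\kappa^*$. Moreover, a vector of $\Ball$ at
distance $\eps$ from $\otheta$ earns at most about $\kappa^*(1-\eps^2/2)$. This gives $(d)$, and $(c)$
follows from $(d)$. Below the threshold, two dual vectors of the same form suffice to defeat every
$\btheta$.

\section{Proofs}\label{sec:proofs}

We use $\bv_1,\dots,\bv_p$ as coordinate axes, so that
$\bSigma_n=\bLambda=\mathrm{diag}(\lambda_1,\dots,\lambda_p)$. The vector
$\bw=\bLambda^{1/2}\btheta_{*,n}/\rho_n$ has unit norm and entries $\bar w_j/\sqrt p$. We split
$\bLambda^{1/2}\btheta$ into its parts along $\bw$ and orthogonal to $\bw$:
\begin{equation}\label{eq:split}
a(\btheta)=\<\bw,\bLambda^{1/2}\btheta\>\,,\qquad
\bB\btheta=\bLambda^{1/2}\btheta-a(\btheta)\bw\,,\qquad
a(\btheta)^2+\|\bB\btheta\|^2=\|\bLambda^{1/2}\btheta\|^2\,.
\end{equation}

\paragraph{Step 1: Gordon's inequality.}
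We use the comparison theorem in the following form.

\begin{theorem}[{\cite{Gor88}, \cite[Theorem 3]{TOH15}}]\label{thm:gordon}
Let $\Theta\subset\R^p$ and $D\subset\R^n$ be nonempty compact sets, $Q:\Theta\times D\to\R$ a
continuous function, and $\bB\in\R^{p\times p}$. Let $\bA\in\R^{n\times p}$, $\bg\in\R^p$ and
$\bz\in\R^n$ have i.i.d.\ $\normal(0,1)$ entries. Put
\begin{align*}
V&=\max_{\btheta\in\Theta}\min_{\balpha\in D}\big\{\<\balpha,\bA\bB\btheta\>+Q(\btheta,\balpha)\big\}\,,\\
V'&=\max_{\btheta\in\Theta}\min_{\balpha\in D}
\big\{\|\bB\btheta\|\<\balpha,\bz\>-\|\balpha\|\<\bg,\bB\btheta\>+Q(\btheta,\balpha)\big\}\,.
\end{align*}
Then $\P(V>t)\le2\P(V'\ge t)$ for all $t\in\R$. If $\Theta$ and $D$ are convex and $Q$ is
concave-convex, then also $\P(V<t)\le2\P(V'\le t)$.
\end{theorem}

Up to a change of signs, the cited statement is the case $\bB=\bI$. A change of variables gives any
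invertible $\bB$. Since $V$ and $V'$ are continuous in $\bB$, the general case follows by
approximation and Fatou's lemma.

The reduction to this theorem follows \cite{MRSY25}. Write $\bx_i=\bLambda^{1/2}\bxi_i$ with
$\bxi_i\sim\normal(\zero,\bI)$, and put $u_i=y_i\<\bw,\bxi_i\>$. The $u_i$ are i.i.d.\ with density
$\pi_{\rho_n}$, and
\begin{equation}\label{eq:score}
y_i\<\btheta,\bx_i\>=a(\btheta)\,u_i+\<y_i\bxi_i,\bB\btheta\>\,.
\end{equation}
The projection of $\bxi_i$ orthogonal to $\bw$ is symmetric and independent of $(y_i,u_i)$, and
$\bB\btheta\perp\bw$. Hence the function $M$ has the same law as
$\btheta\mapsto\min_{\balpha\in\Delta}\<\balpha,a(\btheta)\bu+\bA\bB\btheta\>$, with $\bA$ independent
of $\bu$. For $\bg,\bz$ independent of $\bu$, define
\begin{equation}\label{eq:L}
L(\btheta,\balpha)=a(\btheta)\<\balpha,\bu\>+\|\bB\btheta\|\<\balpha,\bz\>-\|\balpha\|\<\bg,\bB\btheta\>\,.
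\end{equation}
This function is positively homogeneous in each argument. Apply Theorem~\ref{thm:gordon} conditionally
on $\bu$, with the bilinear function $Q=a(\btheta)\<\balpha,\bu\>$. For every $t$ and every
deterministic compact set $\Theta$ (with $\max\emptyset=-\infty$), we get
\begin{align}
\P\Big(\max_{\Theta}M>t\Big)&\le2\,\P\Big(\max_{\Theta}\min_{\Delta}L\ge t\Big)\,,\label{eq:upper}\\
\P\Big(\max_{\Ball}M<t\Big)&\le2\,\P\Big(\max_{\Ball}\min_{\Delta}L\le t\Big)\,.\label{eq:lower}
\end{align}

\paragraph{Step 2: The law of large numbers.}
By a \emph{test function} we mean a continuous function of at most quadratic growth. For probability
measures on a closed subset of $\R^k$, three statements are equivalent
\cite[Definition 6.8, Theorem 6.9]{Vil09}: convergence in $W_2$; convergence of the integral of every
test function; weak convergence together with convergence of the second moment. Weak convergence can be
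checked on countably many functions. By passing to almost surely convergent subsequences, the
equivalence therefore extends to random measures that converge in probability to a fixed limit.

\begin{lemma}\label{lem:lln}
For test functions $\varphi$ on $\R^2$ and $\chi$ on $\R\times[0,\lam]\times\R$,
\[
\frac1n\sum_{i=1}^n\varphi(u_i,z_i)\pto\E\,\varphi(U,Z)\,,\qquad
\frac1p\sum_{j=1}^p\chi(g_j,\lambda_j,\bar w_j)\pto\E\,\chi(G,X,W)\,.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:density}, the first average has variance $O(1/n)$, and its mean converges by dominated
convergence. For bounded $\chi$, the second average has variance $O(1/p)$, and its mean converges by
Assumption~\ref{ass:conv}. For $\chi=g^2+x^2+w^2$, the claim follows from $\|\bg\|^2/p\pto1$ and
Assumption~\ref{ass:conv}. The equivalence above then gives every $\chi$.
\end{proof}

\paragraph{Step 3: An explicit saddle point.}
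In Steps 3 and 4 we assume $\psi>\psi^*$. We write $\kappa=\kappa^*$, and take $c_1,c_2,s,R,F,H$ at the
solution in Definition~\ref{def:limits}. By Euler's identity for the homogeneous function $F$, the
equation $T=0$ reads $\psi^{1/2}s=\kappa\,\partial_\kappa F$. Insert this and
Eq.~\eqref{eq:derivatives} into Eq.~\eqref{eq:H}, and clear the denominator. For all $(g,x,w)$, we obtain
\begin{equation}\label{eq:identity}
\kappa\,\E[R]\,H=x^{1/2}\Big(\E[UR]\,w+\E[ZR]\,\frac{x^{1/2}H-c_1w}{c_2}-\psi^{1/2}F\,g\Big)\,.
\end{equation}
Multiplying by $H$, averaging over $(G,X,W)$ and using Eq.~\eqref{eq:system} gives
\begin{equation}\label{eq:balance}
-\psi^{1/2}F\,\E[X^{1/2}GH]=\kappa\,\E[R]-c_1\E[UR]-c_2\E[ZR]=\E[R^2]=F^2\,.
\end{equation}

Define the two strategies by
\begin{equation}
\bar\theta_j=\frac{H(g_j,\lambda_j,\bar w_j)}{\sqrt p}\,,\qquad\qquad
\oalpha=\frac{\br}{\<\br,\one\>}\,,\quad\text{where}\quad\br=(\kappa\one-c_1\bu-c_2\bz)_+\,.
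\end{equation}
By Lemma~\ref{lem:lln},
\begin{equation}\label{eq:rlimits}
\frac1n\Big(\<\br,\one\>,\ \<\br,\bu\>,\ \<\br,\bz\>,\ \|\br\|^2\Big)\pto
\Big(\E[R],\ \E[UR],\ \E[ZR],\ F^2\Big)\,.
\end{equation}
In particular, $\oalpha\in\Delta$ is well defined with high probability. The same lemma gives
$\<\bg,\bw\>/\sqrt p\pto0$ and, together with Eqs.~\eqref{eq:system}, \eqref{eq:split} and
\eqref{eq:balance},
\begin{equation}\label{eq:tlimits}
\|\otheta\|\pto1\,,\qquad a(\otheta)\pto c_1\,,\qquad\|\bB\otheta\|\pto c_2\,,\qquad
\frac{\<\bg,\bB\otheta\>}{\sqrt n}\pto\psi^{1/2}\E[X^{1/2}GH]=-F\,.
\end{equation}

\begin{proposition}\label{prop:saddle}
Fix $t\in(0,\kappa)$ and $\eta>0$. With high probability:
\begin{enumerate}
\item[$(i)$] $L(\otheta,\balpha)>t$ for all $\balpha\in\Delta$.
\item[$(ii)$] $L(\btheta,\oalpha)\le\kappa\<\otheta,\btheta\>+\eta$ for all $\btheta\in\Ball$.
\end{enumerate}
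\end{proposition}

\begin{proof}
$(i)$ Let $\br_t=(t\one-a(\otheta)\bu-\|\bB\otheta\|\bz)_+$. Every $\balpha\in\Delta$ has nonnegative
entries that sum to one, so Cauchy--Schwarz gives
\[
L(\otheta,\balpha)-t\;\ge\;-\<\balpha,\br_t\>-\|\balpha\|\<\bg,\bB\otheta\>
\;\ge\;\|\balpha\|\Big(-\<\bg,\bB\otheta\>-\|\br_t\|\Big)\,.
\]
Replacing $a(\otheta)$ and $\|\bB\otheta\|$ by $c_1$ and $c_2$ moves $\br_t$ by at most
$|a(\otheta)-c_1|\,\|\bu\|+\big|\|\bB\otheta\|-c_2\big|\,\|\bz\|$. Hence
$\|\br_t\|/\sqrt n\pto F_t(c_1,c_2)$ by Lemma~\ref{lem:lln} and Eq.~\eqref{eq:tlimits}. The last bracket
does not depend on $\balpha$, and after division by $\sqrt n$ it converges to
$F_\kappa(c_1,c_2)-F_t(c_1,c_2)$. This limit is positive because $\partial_\kappa F>0$.

$(ii)$ Since $\E[ZR]<0$ by Eq.~\eqref{eq:derivatives}, with high probability $\<\br,\bz\><0$ and
$\bB\otheta\ne\zero$. On this event we can bound the middle term of Eq.~\eqref{eq:L} from above, using
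$\|\bB\btheta\|\ge\<\bB\otheta,\bB\btheta\>/\|\bB\otheta\|$. This gives
$L(\btheta,\br)/n\le\<\bq,\btheta\>$ for all $\btheta\in\R^p$, where
\[
\bq=\bLambda^{1/2}\bigg(\frac{\<\br,\bu\>}{n}\,\bw
+\frac{\<\br,\bz\>}{n}\,\frac{\bLambda^{1/2}\otheta-a(\otheta)\bw}{\|\bB\otheta\|}
-\frac{\sqrt p\,\|\br\|}{n}\,\frac{\bg-\<\bg,\bw\>\bw}{\sqrt p}\bigg)\,.
\]
The vector $\bq$ is a linear combination of $\bLambda^{1/2}\bw$, $\bLambda\otheta$ and
$\bLambda^{1/2}\bg/\sqrt p$, whose norms are bounded in probability. Its three coefficients converge,
by Eqs.~\eqref{eq:rlimits} and \eqref{eq:tlimits}. If we replace them by their limits, then
$\sqrt p\,q_j$ becomes the right-hand side of Eq.~\eqref{eq:identity} at $(g_j,\lambda_j,\bar w_j)$.
Therefore $\|\bq-\kappa\,\E[R]\,\otheta\|\pto0$. Dividing by $\<\br,\one\>/n\pto\E[R]>0$ proves the claim.
\end{proof}

\paragraph{Step 4: Parts $(b)$, $(d)$ and $(c)$.}
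Let $d(\btheta)=W_2(\LL_n(\btheta),\LL^*)$. This function is deterministic, and matching atoms with the
same index shows that it is $1$-Lipschitz. Since $H$ is continuous and grows at most linearly,
Lemma~\ref{lem:lln} gives $d(\otheta)\pto0$. For $\eps\ge0$, consider the deterministic compact set
\[
\Theta_\eps=\{\btheta\in\Ball:\ d(\btheta)\ge\eps\}\,.
\]
Every $\btheta\in\Theta_\eps$ satisfies $\|\btheta-\otheta\|\ge\eps-d(\otheta)$, and so
\[
\<\otheta,\btheta\>=\frac{\|\otheta\|^2+\|\btheta\|^2-\|\btheta-\otheta\|^2}{2}
\le\frac{\|\otheta\|^2+1-(\eps-d(\otheta))_+^2}{2}\pto1-\frac{\eps^2}{2}\,.
\]
By Proposition~\ref{prop:saddle}$(ii)$ and Eq.~\eqref{eq:upper}, for each $\eps\ge0$ and $\eta>0$,
\begin{equation}\label{eq:key}
\max_{\Theta_\eps}M\le\kappa\Big(1-\frac{\eps^2}{2}\Big)+\eta\qquad\text{with high probability.}
\end{equation}

By homogeneity and $\|\otheta\|\pto1$, Proposition~\ref{prop:saddle}$(i)$ also holds for the unit vector
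$\otheta/\|\otheta\|$. By Eq.~\eqref{eq:lower}, $\max_\Ball M\ge t$ with high probability for each
$t<\kappa$. Together with Eq.~\eqref{eq:key} for $\Theta_0=\Ball$, this shows that
$\max_\Ball M\pto\kappa>0$. A positive maximum of $M$ over $\Ball$ is attained on the unit sphere, so it
equals $\kappa_n$. This proves $(b)$ and the first half of $(a)$.

For $\eps>0$, take $\eta=\kappa\eps^2/4$ in Eq.~\eqref{eq:key}. Since $M(\htheta)\pto\kappa$, we have
$\htheta\notin\Theta_\eps$ with high probability. This proves $(d)$.

Apply $(d)$ to the test functions $(x,w,h)\mapsto x^{1/2}wh$ and $(x,w,h)\mapsto xh^2$ on
$[0,\lam]\times\R^2$. By Eqs.~\eqref{eq:system} and \eqref{eq:split}, we get $a(\htheta)\pto c_1$ and
$\|\bB\htheta\|\pto c_2>0$. Let $\Phi$ be the standard normal distribution function. Using
Eq.~\eqref{eq:score} for a new sample, and then dominated convergence,
\[
\Err_n=\int\Phi\bigg(-\frac{a(\htheta)\,u}{\|\bB\htheta\|}\bigg)\pi_{\rho_n}(u)\,\mathrm{d}u
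\;\pto\;\int\Phi\Big(-\frac{c_1u}{c_2}\Big)\pi_\rho(u)\,\mathrm{d}u=\Err^*\,.
\]
This proves $(c)$.

\paragraph{Step 5: Non-separability.}
Let $\psi<\psi^*$ and $R_c=(-cU-Z)_+$. The function $c\mapsto\E[UR_c]$ has derivative
$-\E[U^2\mathbf{1}_{R_c>0}]<0$, and it vanishes at $c_0$ because $\partial_1F_0(c_0,1)=0$. It follows
that $\psi^*=\E[(-c_0U-Z)R_{c_0}]=-\E[ZR_{c_0}]$, and hence
\[
\E[ZR_{c_0}]+\psi^{1/2}F_0(c_0,1)=-\psi^*+(\psi\psi^*)^{1/2}<0\,.
\]
Choose $c_-<c_0<c_+$ close enough to $c_0$. Then there is $\delta>0$ such that, for both signs,
\[
\pm\E[UR_{c_\pm}]<-\delta\,\E[R_{c_\pm}]\,,\qquad
\E[ZR_{c_\pm}]+\psi^{1/2}F_0(c_\pm,1)<-\delta\,\E[R_{c_\pm}]\,.
\]
Let $\balpha^\pm\in\Delta$ be proportional to $(-c_\pm\bu-\bz)_+$. By Lemma~\ref{lem:lln}, with high
probability these vectors are well defined and
\[
\pm\<\balpha^\pm,\bu\><-\delta\,,\qquad\<\balpha^\pm,\bz\>+\|\balpha^\pm\|\,\|\bg\|<-\delta\,.
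\]
On this event, play $\balpha^+$ when $a(\btheta)\ge0$ and $\balpha^-$ otherwise. For all $\btheta$,
Cauchy--Schwarz gives
\[
\min_{\balpha\in\Delta}L(\btheta,\balpha)\le-\delta\big(|a(\btheta)|+\|\bB\btheta\|\big)
\le-\delta\,\|\bLambda^{1/2}\btheta\|\,.
\]
Apply Eq.~\eqref{eq:upper} with $\Theta=\{\btheta:\|\bLambda^{1/2}\btheta\|=1\}$ and $t=-\delta/2$. With
high probability $M$ is negative on this ellipsoid, and hence at every $\btheta\ne\zero$. Thus
$\kappa_n<0$, which completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{The asymptotic equations: Proof of Proposition~\ref{prop:system}}\label{app:system}

Let $\cH$ be the Hilbert space of square integrable functions of $(G,X,W)$. For $h\in\cH$, put
\[
c_1(h)=\<W,X^{1/2}h\>\,,\qquad c_2(h)=\|X^{1/2}h-c_1(h)W\|\,,
\]
so that $c_1(h)^2+c_2(h)^2=\E[Xh^2]$. For $\kappa\ge0$, define
\[
J_\kappa(h)=F_\kappa\big(c_1(h),c_2(h)\big)+\psi^{1/2}\<G,X^{1/2}h\>\,.
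\]
By Lemma~\ref{lem:F}, $J_\kappa$ is convex and continuous. It is differentiable at every $h\neq0$.
With $c_i=c_i(h)$, its gradient is
\begin{equation}\label{eq:gradient}
\nabla J_\kappa(h)=X^{1/2}\Big(\partial_1F\;W+\partial_2F\;\frac{X^{1/2}h-c_1W}{c_2}+\psi^{1/2}G\Big)\,.
\end{equation}
If $c_2=0$, the formula holds with the middle term omitted, because $\partial_2F=0$ there and
$c_2(\,\cdot\,)$ is Lipschitz. We show that exactly one pair $(h,s)$ satisfies
\begin{equation}\label{eq:lagrange}
\nabla J_\kappa(h)=-\psi^{1/2}s\,h\,,\qquad\|h\|=1\,,\qquad s>0\,,
\end{equation}
and that this condition is equivalent to Eq.~\eqref{eq:system}.

\paragraph{Existence.}
Let $h_\eps=X^{-1/2}(c_0W-G)\mathbf{1}_{X>\eps}$. As $\eps\downarrow0$, we have
$X^{1/2}h_\eps\to c_0W-G$ in $\cH$, so $J_0(h_\eps)\to(\psi^*)^{1/2}-\psi^{1/2}<0$. Since $J_0$ is
positively homogeneous and $J_\kappa\le\kappa+J_0$, the function $J_\kappa$ is unbounded below on $\cH$.
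Being convex and continuous, it has a minimizer $h$ on the unit ball, which is weakly compact. If
$\|h\|<1$ or $\nabla J_\kappa(h)=0$, then $h$ would minimize $J_\kappa$ on all of $\cH$, which is
impossible. The first-order condition on the ball therefore gives
$h=-\nabla J_\kappa(h)/\|\nabla J_\kappa(h)\|$, which is Eq.~\eqref{eq:lagrange}.

\paragraph{Uniqueness.}
If Eq.~\eqref{eq:lagrange} holds, then convexity gives
$J_\kappa(h')\ge J_\kappa(h)+\psi^{1/2}s\,(1-\<h,h'\>)$ for all $h'$. So $h$ is the only minimizer on
the unit ball, and $h$ determines $s$.

\paragraph{Part $(a)$.}
Suppose that Eq.~\eqref{eq:lagrange} holds. If $c_2(h)=0$, then $h=c_1X^{-1/2}W$ is independent of $G$.
Taking the scalar product of Eq.~\eqref{eq:lagrange} with $G$ would then give $\E[X^{1/2}]=0$, which is
false. So $c_2(h)>0$. Solving Eqs.~\eqref{eq:gradient} and \eqref{eq:lagrange} for $h$ gives $h=H$, with
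parameters $(c_1(h),c_2(h),s)$, and these parameters therefore satisfy Eq.~\eqref{eq:system}.
Conversely, if $(c_1,c_2,s)$ satisfies Eq.~\eqref{eq:system}, then $c_1(H)=c_1$, $c_2(H)=c_2$ and
$\|H\|=1$. Rearranging Eq.~\eqref{eq:H} shows that $(H,s)$ satisfies Eq.~\eqref{eq:lagrange}. This
proves $(a)$.

\paragraph{Part $(b)$.}
The scalar product of Eq.~\eqref{eq:lagrange} with $h$ reads
$c_1\partial_1F+c_2\partial_2F+\psi^{1/2}\<G,X^{1/2}h\>=-\psi^{1/2}s$. Hence
\[
\psi^{1/2}\,T(\psi,\kappa)=J_\kappa(h)=\min_{\|h'\|\le1}J_\kappa(h')\,.
\]
For each $h'$, the map $\kappa\mapsto J_\kappa(h')$ is $1$-Lipschitz and strictly increasing on
$[0,\infty)$. The minimum is attained, so it has both properties as well. It is negative at $\kappa=0$,
because $J_0$ is positively homogeneous and takes negative values. It tends to $+\infty$ with $\kappa$,
because $J_\kappa\ge\kappa-(2+\psi^{1/2})\lam^{1/2}$ on the unit ball. So $T(\psi,\,\cdot\,)$ has exactly
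one zero, and this zero is positive.\qed

\begin{thebibliography}{MRSY25}
\small

\bibitem[BK23]{BK23}
P.~C. Bellec and T.~Koriyama, \emph{Existence of solutions to the nonlinear equations characterizing
the precise error of M-estimators}, arXiv:2312.13254 (2023).

\bibitem[CMW23]{CMW23}
M.~Celentano, A.~Montanari, and Y.~Wei, \emph{The Lasso with general Gaussian designs with
applications to hypothesis testing}, Ann. Statist. \textbf{51} (2023). arXiv:2007.13716.

\bibitem[Cov65]{Cov65}
T.~M. Cover, \emph{Geometrical and statistical properties of systems of linear inequalities with
applications in pattern recognition}, IEEE Trans. Electron. Comput. \textbf{EC-14} (1965).

\bibitem[CS20]{CS20}
E.~J. Cand\`es and P.~Sur, \emph{The phase transition for the existence of the maximum likelihood
estimate in high-dimensional logistic regression}, Ann. Statist. \textbf{48} (2020).

\bibitem[DKT22]{DKT22}
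Z.~Deng, A.~Kammoun, and C.~Thrampoulidis, \emph{A model of double descent for high-dimensional binary
linear classification}, Inf. Inference \textbf{11} (2022).

\bibitem[Gar88]{Gar88}
E.~Gardner, \emph{The space of interactions in neural network models}, J. Phys. A \textbf{21} (1988).

\bibitem[Gor88]{Gor88}
Y.~Gordon, \emph{On Milman's inequality and random subspaces which escape through a mesh in $\R^n$},
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem[HX23]{HX23}
Q.~Han and X.~Xu, \emph{The distribution of Ridgeless least squares interpolators},
arXiv:2307.02044 (2023).

\bibitem[KA20]{KA20}
A.~Kammoun and M.-S. Alouini, \emph{On the precise error analysis of support vector machines},
arXiv:2003.12972 (2020).

\bibitem[LGC+21]{LGC21}
B.~Loureiro, C.~Gerbelot, H.~Cui, S.~Goldt, F.~Krzakala, M.~M\'ezard, and L.~Zdeborov\'a,
\emph{Learning curves of generic features maps for realistic datasets with a teacher-student model},
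arXiv:2102.08127 (2021).

\bibitem[LS22]{LS22}
T.~Liang and P.~Sur, \emph{A precise high-dimensional asymptotic theory for boosting and
minimum-$\ell_1$-norm interpolated classifiers}, Ann. Statist. \textbf{50} (2022). arXiv:2002.01586.

\bibitem[MH26]{MH26}
V.~Malik and B.~Hassibi, \emph{Deriving approximate message passing from the convex Gaussian min-max
theorem}, arXiv:2606.27769 (2026).

\bibitem[MM21]{MM21}
L.~Miolane and A.~Montanari, \emph{The distribution of the Lasso: Uniform control over sparse balls and
adaptive parameter tuning}, Ann. Statist. \textbf{49} (2021). arXiv:1811.01212.

\bibitem[MRSY25]{MRSY25}
A.~Montanari, F.~Ruan, Y.~Sohn, and J.~Yan, \emph{The generalization error of max-margin linear
classifiers: Benign overfitting and high dimensional asymptotics in the overparametrized regime},
Ann. Statist. \textbf{53} (2025), 822--853. Our references are to arXiv:1911.01544, first posted in 2019.

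\bibitem[SHN+18]{SHN18}
D.~Soudry, E.~Hoffer, M.~S. Nacson, S.~Gunasekar, and N.~Srebro, \emph{The implicit bias of gradient
descent on separable data}, J. Mach. Learn. Res. \textbf{19} (2018).

\bibitem[ST03]{ST03}
M.~Shcherbina and B.~Tirozzi, \emph{Rigorous solution of the Gardner problem}, Comm. Math. Phys.
\textbf{234} (2003).

\bibitem[Sto13]{Sto13}
M.~Stojnic, \emph{Another look at the Gardner problem}, arXiv:1306.3979 (2013).

\bibitem[TAH18]{TAH18}
C.~Thrampoulidis, E.~Abbasi, and B.~Hassibi, \emph{Precise error analysis of regularized M-estimators in
high dimensions}, IEEE Trans. Inform. Theory \textbf{64} (2018).

\bibitem[TOH15]{TOH15}
C.~Thrampoulidis, S.~Oymak, and B.~Hassibi, \emph{Regularized linear regression: A precise analysis of
the estimation error}, Conference on Learning Theory, 2015.

\bibitem[Vil09]{Vil09}
C.~Villani, \emph{Optimal transport: Old and new}, Springer, 2009.

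\end{thebibliography}

\end{document}
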